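\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
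\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\ssim}{\mathrm{ss}}

\begin{document}

\title{Local formulae for the parity of Selmer ranks in positive characteristic and at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40 (11G10, 11G20, 14K15)}

\begin{abstract}
Morgan proved a twisted parity theorem for semistable Jacobians over number fields, at odd primes of good ordinary reduction. We extend it to global function fields, where it holds for all curves, all primes and all orthogonal representations. For odd primes we then prove the underlying local formula over every local field of positive characteristic, with arbitrary reduction and allowing inseparable isogenies. In odd characteristic this gives a closed formula for the local root number of any principally polarised abelian variety. For the prime $2$ we determine the local formula for the Brauer relation in $C_2\times C_2$, over every local field of odd residue characteristic.
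\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth proper curve, possibly disconnected, over a global field $K$, and let $G$ be a finite group of $K$-automorphisms of $X$. A self-dual complex representation $\tau$ of $G$ cuts out a Galois representation $\Hom_G(\tau,H^1(X))$, whose root number we denote by $w(X^\tau)$. For number fields, Dokchitser, Green, Konstantinou and Morgan \cite[Conjecture 1.4(2)]{DGKM} predict that
\begin{equation}\label{eq:conj}
w(X^\tau)=(-1)^{\langle\tau,\Jac_X(K)\otimes\C\rangle}.
\end{equation}
Write $\cX_p(A)$ for the Pontryagin dual of the $p^\infty$-Selmer group of an abelian variety $A$, tensored with $\Q_p$. The main theorem of Morgan's paper \cite{Mo} is \eqref{eq:conj} with $\cX_p(\Jac_X)$ in place of the Mordell--Weil group. It requires that $K$ be a number field, that $p$ be odd, that $\Jac_X$ be semistable with good ordinary reduction above $p$, that $\Omega^1(\Jac_X)$ be self-dual, and that $\tau$ be an orthogonal member of the set $\mathcal T_{\Theta,p}$ attached to a Brauer relation $\Theta$. Its proof rests on a local formula for isogenies in characteristic $0$.

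This paper extends that work in two directions. We treat the remaining global fields, and we compare root numbers with arithmetic invariants place by place, without hypotheses on the reduction.

\subsection{Main results}
Throughout, $\ell$ denotes the characteristic of a function field or of a residue field, and $p$ is the prime at which Selmer groups are taken.

\begin{theorem}\label{thm:twisted}
Let $K$ be a global field of characteristic $\ell>0$, and let $X$ and $G$ be as above.
\begin{enumerate}
\item For every prime $p$, including $p=2$ and $p=\ell$, and every orthogonal representation $\tau$ of $G$,
\[w(X^\tau)=(-1)^{\langle\tau,\cX_p(\Jac_X)\rangle}.\]
\item If $\tau$ is irreducible and self-dual with Schur index $2$ over $\Q$, for instance if it is irreducible and symplectic, then \eqref{eq:conj} holds and both sides equal $1$.
\end{enumerate}
\end{theorem}

Let $A$ be a principally polarised abelian variety over a local or global field, and let $f\in\End(A)$ be an isogeny fixed by the Rosati involution. Then $\Q[f]=\prod_iE_i$ is a product of totally real fields. Each embedding of $E_i$ gives a symplectic summand of the Tate module, whose root number $w_i\in\{\pm1\}$ depends only on $i$ (Section \ref{sec:root}). Put
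\[w(A,f,p)=\prod_iw_i^{\,\ord_pN_{E_i/\Q}(f)}.\]
For example, $w(A,p,p)$ is the usual root number $w(A)$.

\begin{theorem}\label{thm:det}
Let $A$ and $f$ be as above, over a global field of positive characteristic. For every prime $p$ we have
\[\det(f\mid\cX_p(A))=\prod_{i\,:\,w_i=-1}N_{E_i/\Q}(f)\quad\text{in }\Q_p^\times/\Q_p^{\times2}.\]
In particular, $(-1)^{\ord_p\det(f\mid\cX_p(A))}=w(A,f,p)$.
\end{theorem}

\begin{remark}
Trihan and Yasuda \cite{TY} proved the untwisted case of these two theorems, together with a version for pure sheaves when $p\neq\ell$. Our proof is their argument, carried out equivariantly. The main contribution of this paper lies in the local results that follow.
\end{remark}

\subsection{A local formula}
Let $\phi:A\to B$ be an isogeny over a local field $F$ of positive characteristic. If $\phi$ is inseparable then $B(F)/\phi A(F)$ is infinite. We therefore work with a ratio of volumes
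\[z(\phi)=\vol B(F)/\vol A(F),\]
normalised as in Definition \ref{def:z}. For separable $\phi$ it equals $\#(B(F)/\phi A(F))/\#A(F)[\phi]$. As in \cite[Section 2]{Mo}, let $\chi_\phi:G_F\to\F_p^\times$ be the product of the determinants of the composition factors of the $p$-primary part of $A[\phi](\overline F)$. Write $(-1,\chi_\phi)_F$ for its value at $-1$ under the reciprocity map.

\begin{theorem}\label{thm:local}
Let $F$ be a local field of characteristic $\ell>0$, and let $p$ be an odd prime, possibly equal to $\ell$. Let $\phi:A\to B$ be any isogeny of principally polarised abelian varieties over $F$, with dual $\phi^t$, and put $f=\phi^t\phi$. Then
\[(-1)^{\ord_pz(\phi)}\,(-1,\chi_\phi)_F=w(A,f,p).\]
\end{theorem}

For semistable $A$ the right hand side is the toric term occurring in Morgan's local formula; see \eqref{eq:split}. For Brauer relations, Theorem \ref{thm:local} gives a place-by-place form of the twisted parity theorem (Corollary \ref{cor:brauer}). Applied to the Frobenius isogeny it gives the following, in which $c(-)$ is the Tamagawa number.

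\begin{cor}\label{cor:frob}
Let $F$ be a local field of odd characteristic $p$ with residue field $k$, and let $A/F$ be any principally polarised abelian variety. Let $\cA$ and $\cA'$ be the N\'eron models of $A$ and $A^{(p)}$, and let $d$ be the length of the cokernel of the base change map $(\Lie\cA)^{(p)}\to\Lie\cA'$. Then
\[w(A)=(-1)^{\ord_p(c(A^{(p)})/c(A))+[k:\F_p]\,d}.\]
\end{cor}

\begin{remark}
For elliptic curves, a local formula of this kind is due to Trihan and Wuthrich \cite{TW}. In characteristic $0$ the closest results are those of Coates, Fukaya, Kato and Sujatha \cite{CFKS}, for $f=p$, and of Morgan \cite{Mo}; both restrict the reduction type. Here wild reduction is allowed. For instance, $y^2=x^3+tx+t$ over $\F_9((t))$ has type II, and its Frobenius twist has split type $\mathrm{IV}^*$, with $d=0$. Its root number is therefore $-1$.
\end{remark}

\subsection{The prime $2$}
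The authors of \cite{DGKM} ask for the correct relation between their arithmetic local terms and local root numbers. We find it for $p=2$ and the Brauer relation in $C_2\times C_2$, at all places of odd residue characteristic. Characteristic $0$ is included.

Let $F$ be a nonarchimedean local field, and fix an additive character $\psi_F$ of conductor $0$. For a geometrically connected curve $C/F$ of genus $g$, put $\tilde c(C)=c(\Jac_C)$ if $C$ has an $F$-rational divisor of degree $g-1$, and $\tilde c(C)=2c(\Jac_C)$ otherwise. Suppose that $G=C_2\times C_2$ acts faithfully on $X/F$, and let $H_1,H_2,H_3$ be its subgroups of order $2$. For a closed branch point $b$ of $X\to X/G$, with inertia group $I_b$, the fibre of $X/I_b$ over $b$ defines a character $\eta_b$ of $G_{F(b)}$ of order at most $2$.

\begin{theorem}\label{thm:two}
Suppose that $F$ has odd residue characteristic and that $X$ is geometrically connected. Then, whatever the reduction of $X$,
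\[w(\Jac_X)\prod_bw(\eta_b,\psi_F\circ\mathrm{Tr}_{F(b)/F})=(-1)^{\ord_2\Lambda},\qquad
\Lambda=\frac{\tilde c(X)\,\tilde c(X/G)^2}{\prod_i\tilde c(X/H_i)}.\]
\end{theorem}

So the discrepancy is a product of root numbers of quadratic characters, which explains why it should disappear globally. Earlier local formulae at $p=2$ express the discrepancy through Hilbert symbols in the coefficients of an equation. See \cite{DD2} for elliptic curves and \cite{GM,DM,Ge} for genus $2$.

\begin{remark}
We do not weaken the hypotheses of Morgan's global theorem over number fields. We do not find the local discrepancy at $p=2$ for general Brauer relations, or in residue characteristic $2$. Nor do we prove that symplectic representations have even multiplicity in $\cX_p$. No finiteness statement for Shafarevich--Tate groups is used anywhere.
\end{remark}

\subsection{Layout of the paper}
Section \ref{sec:root} collects what we need about root numbers. Section \ref{sec:index} defines $z(\phi)$ and relates it to Selmer groups. Theorems \ref{thm:twisted} and \ref{thm:det} are proved in Section \ref{sec:global}. In Section \ref{sec:local} we prove Theorem \ref{thm:local}, first by direct computation when the monodromy is a $2$-group, and then in general by a global argument. Section \ref{sec:brauer} treats Brauer relations and proves Theorem \ref{thm:two}.

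\section{Preliminary results on root numbers}\label{sec:root}

Fix an arbitrary isomorphism $\overline\Q_r\cong\C$ for each prime $r$. Let $F$ be a nonarchimedean local field with residue field $k$ of order $q$, normalised valuation $v$, inertia group $I_F$ and geometric Frobenius $\Fr$. Local constants are those of \cite{De}, formed with $\psi_F$ and the measure giving $\cO_F$ volume $1$. We put $\varepsilon_0(W)=\varepsilon(W)\det(-\Fr\mid W^{I_F})$; this is multiplicative in exact sequences. Recall that
\begin{equation}\label{eq:dual}
\varepsilon(W)\,\varepsilon(W^*(1))=(\det W)(-1).
\end{equation}
We call $W$ \emph{symplectic} if it has a perfect alternating pairing into $\C(1)$. In that case $w(W)=\varepsilon(W)=\pm1$, and this sign is unchanged when $W$ is conjugated by an automorphism of $\C$ \cite{Ro2}.

Let $A/F$ be principally polarised and let $f$ be an isogeny fixed by the Rosati involution. For $r\neq\ell$ and a root $a$ of the minimal polynomial of $f$, let $V_a$ be the $a$-eigenspace of $f$ on $V_r(A)\otimes\C$. It is symplectic.

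Choose a Galois extension $L/F$, with group $\Gamma$, over which $A$ has split semistable reduction. Let $\bar\cA$ be the identity component of the special fibre of the N\'eron model over $L$, and let $Y$ be the period lattice in the Raynaud uniformisation. The polarisation identifies $Y$ with the character group of the torus in $\bar\cA$. By \cite{SGA7}, the semisimplification of $V_r(A)$ is $V_r(\bar\cA)\oplus(Y\otimes\Q_r)$, and monodromy maps $Y\otimes\Q_r$ isomorphically onto the toric part. Since $a$ is real, the eigenspace $Y_a\subseteq Y\otimes\C$ is a real representation of $\Gamma$. Hence
\begin{equation}\label{eq:toric}
w(V_a)=w(V_a^\ssim)\det(-\Fr\mid Y_a^{I_F})=w(V_a^\ssim)\,(-1)^{\dim Y_a^\Gamma}.
\end{equation}
In particular, $w(V_a)$ is determined by $\bar\cA$ with its actions of $\Gamma$ and $f$.

The Weil group acts on $V_r(\bar\cA)$ through quasi-isogenies. Thus the traces of $f^ig$ on $V_r(A)$, for $g$ in the Weil group, are rational and independent of $r$. It follows that $w(V_a)$ and $w(V_a^\ssim)$ depend neither on $r$ nor on the choice of $a$ in its Galois conjugacy class. This justifies the definition of $w(A,f,p)$. Defining $w^\ssim(A,f,p)$ in the same way from the $V_a^\ssim$, we obtain
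\begin{equation}\label{eq:split}
w(A,f,p)=w^\ssim(A,f,p)\,(-1)^{\ord_p\det(f\mid Y^\Gamma)}.
\end{equation}

\begin{lemma}\label{lem:weights}
Suppose that $w(V_a^\ssim)=(-1)^{m(a)}$ for an integer-valued function $m$ which is constant on orbits of $\Gal(\overline\Q_p/\Q_p^{\mathrm{ur}})$. Then $\sum_am(a)\ord_pa$ is an integer, and
\[w^\ssim(A,f,p)=(-1)^{\sum_am(a)\ord_pa}.\]
\end{lemma}

\begin{proof}
For each orbit $o$, the sum $n_o=\sum_{a\in o}\ord_pa$ is an integer. Moreover $\ord_pN_{E_i/\Q}(f)$ is the sum of the $n_o$ over the orbits belonging to $E_i$. Both sides therefore equ al $\prod_o(-1)^{m(o)n_o}$.
\end{proof}

Now suppose that $\ell$ is odd. For $x\in\Z_{(\ell)}/\Z$ let $\{x\}\in[0,1)$ be its fractional part. Let $\theta_x:I_F\to\bar k^\times$ be the character $g\mapsto g(t^x)/t^x$, where $t$ is a uniformiser. We also view $\theta_x$ as complex-valued, through any fixed injection $\bar k^\times\to\C^\times$. Put $b_q(x)=\lfloor q\{x\}\rfloor$. For powers $q,q'$ of $\ell$ we have
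\begin{equation}\label{eq:floor}
b_q(-x)\equiv b_q(x),\qquad b_{qq'}(x)\equiv b_q(x)+b_{q'}(qx)\pmod2.
\end{equation}
The next lemma extends Rohrlich's formula for elliptic curves \cite{Ro1}.

\begin{lemma}\label{lem:tame}
Let $W$ be a semisimple, tamely ramified, symplectic representation of the Weil group. If $W|_{I_F}=\bigoplus_j(\theta_{x_j}\oplus\theta_{-x_j})$, then $w(W)=(-1)^{\sum_jb_q(x_j)}$.
\end{lemma}

\begin{proof}
After twisting by a real power of the norm, we may assume that the pairing takes values in $\C$. It suffices to treat $W=U\oplus U^*$ and $W=U$, with $U$ irreducible. Write $U=\Ind_{F_n}^F\eta$, where $F_n/F$ is unramified of degree $n$ and $\eta|_{I_F}=\theta_x$. The inertial characters of $U$ are the $\theta_{q^ix}$ for $0\le i<n$, and on units $\eta(u)=\bar u^{\pm(q^n-1)\{x\}}$.

In the first case, $w(W)=\eta(-1)=(-1)^{(q^n-1)\{x\}}$. By \eqref{eq:floor},
\[(q^n-1)\{x\}=b_{q^n}(x)\equiv\sum_{i<n}b_q(q^ix)\pmod 2,\]
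as required.

In the second case, $n=2m$ and $q^mx=-x\neq0$, and $\eta|_{F_m^\times}$ is the unramified quadratic character. Let $\mu$ be the unramified quadratic character of $F_n^\times$, and let $u\in F_n$ be a unit with trace $0$ to $F_m$. As $\eta\mu$ is trivial on $F_m^\times$, we have $w(\eta\mu)=\eta(u)$ by \cite[Theorem 3]{FQ}. Since $\eta$ has conductor $1$ and $\bar u^{q^m-1}=-1$,
\[w(W)=w(\eta)=-w(\eta\mu)=(-1)^{(q^m+1)\{x\}-1}.\]
The exponent is $b_{q^m}(x)\equiv\sum_{i<m}b_q(q^ix)$.
\end{proof}

\section{The local index of an isogeny}\label{sec:index}

From here until Section \ref{ssec:two}, all local and global fields have characteristic $\ell>0$.

\subsection{Definition}
Let $\cA$ be a smooth commutative group scheme over a field or a Dedekind scheme of characteristic $\ell$. Let $\cG$ be a finite flat subgroup of height one, that is, killed by Frobenius, and put $\fg=\Lie\cG$. Differentiating $\cA\to\cA/\cG\to\cA^{(\ell)}$ gives the standard exact sequence of locally free modules
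\begin{equation}\label{eq:lie}
0\to\fg\to\Lie\cA\to\Lie(\cA/\cG)\to\fg^{(\ell)}\to0.
\end{equation}

An isogeny $\phi:A\to B$ factors canonically as a chain of isogenies with kernels of height one, followed by a separable isogeny: divide successively by the intersections of $\ker\phi$ with the kernels of the powers of Frobenius. We transport a generator $\xi$ of $\det\Lie A$ along this chain. Along the separable isogeny we use the differential. Along an isogeny of height one we use \eqref{eq:lie}, sending $\xi$ to $\xi\otimes\gamma^{-1}\otimes\gamma^{(\ell)}$ for a chosen generator $\gamma$ of $\det\fg$. This produces a generator $\xi'$ of $\det\Lie B$, well defined up to $(\ell-1)$th powers and signs.

\begin{definition}\label{def:z}
Over a local field $F$, put $z(\phi)=\vol B(F)/\vol A(F)$, for the Haar measures attached to the top forms dual to $\xi'$ and $\xi$.
\end{definition}

Thus $z(\phi)$ is well defined up to powers of $q^{\ell-1}$, so $\ord_pz(\phi)$ is well defined modulo $2$ for every odd $p$. A separable isogeny preserves these measures locally, which gives the formula for $z(\phi)$ stated in the introduction.

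Let $v_A(\xi)$ be the valuation of $\xi$ with respect to the Lie algebra of the N\'eron model $\cA$. Then $\vol A(F)=c(A)\,\#\cA^0(k)\,q^{v_A(\xi)-\dim A}$. Since $\#\cA^0(k)$ is an isogeny invariant,
\begin{equation}\label{eq:zd}
z(\phi)=\frac{c(B)}{c(A)}\,q^{d(\phi)},\qquad d(\phi)=v_B(\xi')-v_A(\xi).
\end{equation}

\subsection{A product formula}
Let $K$ be the function field of a smooth projective curve $C/\F_q$. For an isogeny over $K$ we make the above choices over $K$, and write $z_v$ for the index over $K_v$. Almost all $z_v$ equal $1$.

\begin{proposition}\label{prop:product}
Let $\phi:A\to B$ be an isogeny of principally polarised abelian varieties over $K$, and let $p$ be odd. Then
\[\ord_p\det(\phi^t\phi\mid\cX_p(A))\equiv\sum_v\ord_pz_v(\phi)\pmod2.\]
\end{proposition}

\begin{proof}
Cohomology is taken in the flat topology. Let $\psi:A_1\to A_2$ be one step in the factorisation of $\phi$, with kernel $H$ and Cartier dual $H^D$. For a system $\cL$ of compact open subgroups $\cL_v\subseteq H^1(K_v,H)$, equal to the integral classes for almost all $v$, put
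\[T(\cL)=\frac{\#\Sel_\cL(H)\cdot\#H^D(K)}{\#\Sel_{\cL^\perp}(H^D)\cdot\#H(K)}.\]
Poitou--Tate duality holds for all finite commutative group schemes \cite{Ce}. It gives
\[T(\cL')=T(\cL)\prod_v[\cL'_v:\cL_v]\quad\text{whenever }\cL\subseteq\cL'.\]
Take $\cL'_v=A_2(K_v)/\psi A_1(K_v)$. Its annihilator is the Kummer image for the dual isogeny $\psi^\vee$, by local duality \cite[III.7]{Mi}. We claim that
\begin{equation}\label{eq:T}
T(\cL')=\prod_vz_v(\psi).
\end{equation}

Suppose first that $\psi$ is separable. Choose an affine open $U\subset C$ over which $\psi$ extends to an \'etale isogeny of abelian schemes. Put $\cL_v=\cL'_v$ for $v\in U$, and $\cL_v=0$ otherwise. The groups $H^i_c(U,H)$ have multiplicative Euler characteristic $1$, by Hochschild--Serre and finiteness of the geometric cohomology groups. We have $H^0_c=0$ and
\[\#H^1_c=\#\Sel_\cL(H)\prod_{v\notin U}\#H(K_v)\big/\#H(K).\]
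Duality on $U$ \cite[III.8.2]{Mi} gives $\#H^2_c=\#\Sel_{\cL^\perp}(H^D)$ and $\#H^3_c=\#H^D(K)$. Hence $T(\cL)=\prod_{v\notin U}\#H(K_v)^{-1}$, and \eqref{eq:T} follows.

Suppose next that $H$ has height one. Let $\cA_1/C$ be the identity component of the N\'eron model of $A_1$. The closure $\cG$ of $H$ in $\cA_1$ is finite flat of height one, and $\cA_2=\cA_1/\cG$ is a smooth model of $A_2$. Take $\cL_v=H^1(\cO_v,\cG)$, which is $\cA_2(\cO_v)/\psi\cA_1(\cO_v)$ by Lang's theorem. The two Selmer groups are then $H^1(C,\cG)$ and $H^1(C,\cG^D)$.

By \cite{AM}, the group $H^1(C,\cG)$ is dual to $H^2(C,\cG^D)$, and there is a resolution by vector groups $0\to\cG^D\to\fg^\vee\to(\fg^\vee)^{(\ell)}\to0$. So $T(\cL)$ is the Euler characteristic of $\cG^D$, which is $q^{(\ell-1)\deg\fg}$ by Riemann--Roch. The fibres of $\cA_1$ and $\cA_2$ have equally many rational points, so by \eqref{eq:lie} this number is $\prod_v\vol\cA_2(\cO_v)/\vol\cA_1(\cO_v)$. Finally, $\cA_1\to\cA_2$ is finite, whence
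\[[\cL'_v:\cL_v]=[A_2(K_v):\cA_2(\cO_v)]\big/[A_1(K_v):\cA_1(\cO_v)].\]
This proves \eqref{eq:T}.

We conclude as in \cite[Theorem 4.3]{DD1} and \cite[Section 5]{Mo}, working with $p$-primary parts. Let $\Sha_0$ be the Shafarevich--Tate group modulo its divisible subgroup. Let $Q(\psi)$ be the order of the cokernel of $\psi$ on Mordell--Weil groups modulo torsion, times the order of its kernel on the divisible part of $\Sha$. The descent sequences and the Cassels--Tate pairing give
\[T(\cL')=\frac{Q(\psi)}{Q(\psi^\vee)}\cdot\frac{\#A_2(K)_{\rm tors}\,\#A_2^\vee(K)_{\rm tors}}{\#A_1(K)_{\rm tors}\,\#A_1^\vee(K)_{\rm tors}}\cdot\frac{\#\Sha_0(A_1)}{\#\Sha_0(A_2)}.\]
Multiply these identities over the steps of $\phi$. As $A$ and $B$ are principally polarised, the resulting torsion factor is a square. So are the orders of $\Sha_0(A)[p^\infty]$ and $\Sha_0(B)[p^\infty]$, by \cite[Theorem 8]{PS}. Since $\ord_p(Q(\phi)Q(\phi^t))=\ord_p\det(\phi^t\phi\mid\cX_p(A))$, the result follows.
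\end{proof}

\section{Proofs of Theorems \ref{thm:twisted} and \ref{thm:det}}\label{sec:global}

Let $A/K$ be principally polarised, with good reduction over an affine open $U\subset C$. We regard $U$ as a curve over $\F_\ell$. Let $H_p(A)$ be the image of $H^1_c$ in $H^1$, with scalars extended to $\overline\Q_p$. For $p\neq\ell$ we use here the geometric \'etale cohomology of $V_p(A)$ on $U$. For $p=\ell$ we use the rigid cohomology of the covariant overconvergent Dieudonn\'e isocrystal of $A$, normalised to have weight $-1$. The space $H_p(A)$ carries commuting actions of $\End(A)$ and a Frobenius $\varphi$. We use the following known facts, which also underlie \cite{TY}.
\begin{enumerate}
\item[(a)] The kernel of $\varphi-1$ is dual to $\cX_p(A)\otimes\overline\Q_p$, functorially in $A$. For $p=\ell$ this is the comparison of flat and rigid cohomology of Kato and Trihan \cite{KT}.
\item[(b)] Cup product and the Weil pairing give a perfect, symmetric, $\varphi$-invariant form on $H_p(A)$, for which the Rosati involution is the adjoint. For $p=\ell$ see \cite{Cr}.
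\item[(c)] For an idempotent $\mathbf e\in\End(A)\otimes\overline\Q$, the algebraic multiplicity of $1$ as an eigenvalue of $\varphi$ on $\mathbf eH_p(A)$ is the order of vanishing of the $L$-function of $\mathbf eV_r(A)$ at the centre. This follows from the trace formula (\cite{EL} for $p=\ell$), since the remaining cohomology and the boundary terms have nonzero weight. The good Euler factors agree in the two theories, because an endomorphism of an abelian variety has the same trace on its Tate and Dieudonn\'e modules.
\end{enumerate}
When the representation in (c) is self-dual, this order of vanishing is even exactly when its root number is $1$. This is the functional equation together with the product formula for $\varepsilon$-factors \cite{De,La}.

In an orthogonal transformation in characteristic $0$, the Jordan blocks with eigenvalue $1$ and a given even size occur an even number of times. Hence the dimension of the fixed space has the same parity as the algebraic multiplicity of $1$.

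\begin{proof}[Proof of Theorem \ref{thm:det}]
By (b), each eigenspace of $f$ on $H_p(A)$ is a nondegenerate quadratic space. By (a), (c) and the last observation, an eigenspace of $f$ on $\cX_p(A)\otimes\overline\Q_p$ belonging to $E_i$ has odd dimension exactly when $w_i=-1$. This gives the parity of the dimension of $\cX_p(A)$ over each factor of $E_i\otimes\Q_p$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Put $H_\tau=\Hom_G(\tau,H_p(\Jac_X))$, which is a direct sum of spaces as in (c). If $\tau$ is orthogonal, then (b) gives a perfect $\varphi$-invariant symmetric form on $H_\tau$, and (1) follows as above.

For (2), note that $\tau$ has even multiplicity in every rational representation, so the right hand side of \eqref{eq:conj} is $1$. If $\tau$ is symplectic, the form on $H_\tau$ is alternating. The eigenvalue $1$ then has even algebraic multiplicity, so $w(X^\tau)=1$. If $\tau$ is orthogonal, it has local Schur index $2$ at some finite place of its character field. Choose $p$ and the isomorphism $\overline\Q_p\cong\C$ to induce this place. Then $\langle\tau,\cX_p(\Jac_X)\rangle$ is even, and $w(X^\tau)=1$ by (1).
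\end{proof}

\section{Proof of the local formula}\label{sec:local}

In the notation of Theorem \ref{thm:local}, put
\[\delta(\phi/F)=(-1)^{\ord_pz(\phi)}(-1,\chi_\phi)_F\,w(A,f,p).\]
Theorem \ref{thm:det}, Proposition \ref{prop:product} and Artin reciprocity show that, for $\phi$ defined over a global field $K$,
\begin{equation}\label{eq:global}
\prod_v\delta(\phi/K_v)=1.
\end{equation}

\begin{proposition}\label{prop:easy}
We have $\delta(\phi/F)=1$ in each of the following cases:
\begin{enumerate}
\item $A$ has good reduction;
\item $A$ has split semistable reduction over a Galois extension $L/F$ whose group $\Gamma$ is a $2$-group, and $A[p]\subseteq A(L)$ if $p\neq\ell$.
\end{enumerate}
\end{proposition}

If $p\neq\ell$, all three factors of $\delta$ are trivial in case (1). If $p=\ell$, case (1) is contained in case (2). We therefore assume (2) in the next three subsections.

\subsection{Tamagawa numbers}
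Since $p\nmid[L:F]$, the restriction and norm maps identify the $p$-primary part of the group of rational components over $F$ with the $\Gamma$-invariants in the corresponding group over $L$. Over $L$, the component group is the discriminant group of the monodromy pairing on $Y_A$ \cite{SGA7}. Thus $\ord_pc(A)=\ord_p\operatorname{disc}(Y_A^\Gamma)$, and likewise for $B$. The pairings satisfy $\langle\phi y,\phi y'\rangle_B=\langle y,fy'\rangle_A$, so
\[\ord_p(c(B)/c(A))\equiv\ord_p\det(f\mid Y_A^\Gamma)\pmod2.\]
By \eqref{eq:split} and \eqref{eq:zd}, it remains to prove that
\begin{equation}\label{eq:goal}
w^\ssim(A,f,p)=(-1)^{d(\phi)\ord_pq}\,(-1,\chi_\phi)_F.
\end{equation}

\subsection{Characteristic different from $p$}
We compute root numbers with $r=p$. As in \cite{CFKS}, we use Deligne's theorem that $\varepsilon_0$ modulo the maximal ideal of $\overline\Z_p$ depends only on the semisimplified residual representation \cite[\S6]{De}.

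The group $\Delta=\Gal(F(A[p])/F)$ is a $2$-group, so it lifts to a subgroup of the image of $G_F$ in $\mathrm{Aut}(T_pA)$. For an irreducible $\overline\F_p$-representation $\rho$ of $\Delta$, put $\rho'=\rho^*(1)$. Let $m_\rho(a)$ be the multiplicity of $\rho$ in the reduction of $V_a$, and let $n_\rho$ be its multiplicity in the semisimplification of $A[\phi][p^\infty]$.

Lift $\rho$ to a representation $\tilde\rho$ over $\Z_p^{\rm ur}$. Then $m_\rho(a)$ is the multiplicity of the eigenvalue $a$ of $f$ on $\Hom_\Delta(\tilde\rho,T_pA\otimes\Z_p^{\rm ur})$. It is therefore constant on orbits of $\Gal(\overline\Q_p/\Q_p^{\rm ur})$, and $\sum_am_\rho(a)\ord_pa$ is the multiplicity of $\rho$ in $A[f][p^\infty]$. Since $A[f]/A[\phi]$ is Cartier dual to $A[\phi]$, we get
\begin{equation}\label{eq:rho}
\sum_am_\rho(a)\ord_pa=n_\rho+n_{\rho'}.
\end{equation}

Inertia acts on $V_a^\ssim$ through a $2$-group. The unramified part has $\varepsilon=1$, and on its complement $\varepsilon=\varepsilon_0$. Hence
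\[w(V_a^\ssim)=\prod_{\rho\text{ ramified}}\varepsilon_0(\rho)^{m_\rho(a)}\quad\text{in }\overline\F_p.\]
We evaluate the factors using \eqref{eq:dual}, and pass to $w^\ssim(A,f,p)$ using Lemma \ref{lem:weights} and \eqref{eq:rho}. Note that $\det\rho(-1)=\det\rho'(-1)$.
\begin{itemize}
\item A pair $\rho\not\cong\rho'$ contributes $\det\rho(-1)^{m_\rho(a)}$ to $w(V_a^\ssim)$, and so contributes $\det\rho(-1)^{n_\rho+n_{\rho'}}$ to $w^\ssim(A,f,p)$.
\item If $\rho\cong\rho'$ is of orthogonal type, then $m_\rho(a)$ is even because $V_a$ is symplectic. The two contributions are $\det\rho(-1)^{m_\rho(a)/2}$ and $\det\rho(-1)^{n_\rho}$.
\item If $\rho\cong\rho'$ is of symplectic type, then $\det\rho(-1)=1$ and $\varepsilon_0(\rho)=\pm1$. The second contribution is $\varepsilon_0(\rho)^{2n_\rho}=1$.
\end{itemize}
Unramified $\rho$ have $\det\rho(-1)=1$. Therefore $w^\ssim(A,f,p)=\prod_\rho\det\rho(-1)^{n_\rho}=(-1,\chi_\phi)_F$, which is \eqref{eq:goal}.

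\subsection{Characteristic equal to $p$}
Put $\nu=[k:\F_p]$. The extension $L/F$ is tame. Let $I\subseteq\Gamma$ be its inertia group and $k_L$ its residue field, and extend $v$ to a $\Q$-valued valuation on $L$. Define additive functions on the representation ring of $I$ over $k_L$ by
\[j(\theta_{-x})=\{x\},\qquad s(\theta_{-x})=b_p(x).\]
They satisfy $j(M^{(p)})=p\,j(M)-s(M)$.

Let $N$ be a finite free $\cO_L$-module with a semilinear action of $\Gamma$, and let $\bar N$ be its reduction. A basis of eigenvectors for $I$ shows that a generator of $\det(N^\Gamma)$ has valuation $j(\bar N)$ in $\det N$. So every nonzero invariant vector of $\det N\otimes L$ has valuation in $j(\bar N)+\Z$. For a tame extension, the Lie algebra of the N\'eron model over $F$ is the module of invariants in that over $L$ \cite[Theorem 4.2]{Ed}. Consequently
\begin{equation}\label{eq:edix}
v_A(\xi)=v_{A_L}(\xi)-j(\Lie\bar\cA).
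\end{equation}

For a finite commutative $k_L$-group scheme $H$ with an action of $I$, let $D(H)$ be the dual of the class of the contravariant Dieudonn\'e module of $H[p^\infty]$ in the representation ring. It is additive in exact sequences, and $D(H^D)=D(H)^*$. It equals $\Lie H$ if $H$ is killed by Frobenius, and $(\Lie H^D)^*$ if $H$ is killed by Verschiebung. For an isogeny $\psi:A_1\to A_2$ of abelian varieties isogenous to $A$, set
\[D(\psi)=D\big(\ker(\bar\cA_1\to\bar\cA_2)\big)+D\big(\coker(Y_1\to Y_2)\big).\]

\begin{lemma}\label{lem:key}
We have $(-1)^{\nu d(\phi)}(-1,\chi_\phi)_F=(-1)^{\nu\,s(D(\phi))}$.
\end{lemma}

\begin{proof}
Both sides are multiplicative along the factorisation of $\phi$, and we may factor the separable part further. Isogenies of degree prime to $p$ contribute trivially. So let $\psi:A_1\to A_2$ have a kernel which is either of height one, or \'etale and killed by $p$.

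In each case we shall find a free $\cO_L$-module $\cV$ with semilinear $\Gamma$-action such that
\begin{equation}\label{eq:V}
[\Lie\bar\cA_2]-[\Lie\bar\cA_1]=[\bar\cV^{(p)}]-[\bar\cV].
\end{equation}
Put $d_L=v_{A_{2,L}}(\xi')-v_{A_{1,L}}(\xi)$, and let $\gamma$ be an invariant generator of $\det\cV\otimes L$. By \eqref{eq:edix} and \eqref{eq:V} we have $d(\psi)=d_L-(p-1)j(\bar\cV)+s(\bar\cV)$. As $v(\gamma)-j(\bar\cV)$ is an integer and $p$ is odd,
\begin{equation}\label{eq:dpsi}
d(\psi)\equiv\big(d_L-(p-1)v(\gamma)\big)+s(\bar\cV)\pmod2.
\end{equation}

Suppose that $\ker\psi$ has height one. Let $\cG$ be its closure in the semiabelian model of $A_1$ over $\cO_L$. The quotient by $\cG$ is the semiabelian model of $A_2$, so \eqref{eq:lie} gives \eqref{eq:V} with $\cV=\Lie\cG$. Taking for $\gamma$ the generator used to define $\xi'$, we find $d_L=(p-1)v(\gamma)$. Moreover $Y_1\cong Y_2$, so $D(\psi)=\bar\cV$, and $\chi_\psi=1$. The assertion now follows from \eqref{eq:dpsi}.

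Suppose that $\ker\psi$ is \'etale and killed by $p$. Let $\cG/\cO_L$ be the kernel of the induced isogeny $\tilde A_1\to\tilde A_2$ of Raynaud extensions. It is finite flat with a semilinear $\Gamma$-action, and there is an exact sequence of $G_F$-modules
\[0\to\cG(\overline F)\to\ker\psi\to\coker(Y_1\to Y_2)\to0.\]
Verschiebung vanishes on the generic fibre of $\cG$, and hence on $\cG$. By \cite[Proposition 1.1]{AM} there is a functorial exact sequence
\[0\to\cG\to\cV\xrightarrow{\mathrm{Frob}-h}\cV^{(p)}\to0,\]
where $\cV=(\Lie\cG^D)^\vee$ and $h$ is linear. The group $(\tilde A_1\times\cV)/\cG$ is an extension both of $\tilde A_2$ by $\cV$ and of $\cV^{(p)}$ by $\tilde A_1$. It follows that the complexes $[\Lie\tilde A_1\to\Lie\tilde A_2]$ and $[\cV\xrightarrow h\cV^{(p)}]$ are equivariantly quasi-isomorphic. This gives \eqref{eq:V} and $d_L=v(\det h)$.

Write $(\det h)(\gamma)=b\gamma^{(p)}$ with $b\in F^\times$. Then \eqref{eq:dpsi} reads $d(\psi)\equiv v(b)+s(\bar\cV)$. By Lang's theorem $\cG(\overline F)$ is an $\F_p$-structure on $\cV\otimes\overline F$, so its determinant is the line $\{y\gamma:y^p=by\}$. Galois acts on this line by the Kummer character of $b^{1/(p-1)}$. The formula for the tame symbol gives
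\[(-1,\det\cG(\overline F))_F=(-1)^{v(b)(q-1)/(p-1)}=(-1)^{\nu v(b)}=(-1)^{\nu(d(\psi)+s(\bar\cV))}.\]

It remains to treat $M=\coker(Y_1\to Y_2)$. Apply the same description with $\cV=M\otimes_{\F_p}\cO_L$. Now $h$ is an isomorphism, so $v(b)=-(p-1)v(\gamma)$ and $s(\bar\cV)=(p-1)j(\bar\cV)$. These integers have the same parity, whence $(-1,\det M)_F=(-1)^{\nu s(D(M))}$. Multiplying the two formulae completes the proof.
\end{proof}

We can now prove \eqref{eq:goal}. The toric, abelian and lattice parts of $D(\phi^t)$ are dual to the lattice, abelian and toric parts of $D(\phi)$. Hence $D(f)=D(\phi)+D(\phi)^*$. Let $n_x$ be the multiplicity of $\theta_{-x}$ in $D(\phi)$.

Let $\mathbb D$ be the dual of the Dieudonn\'e module of the $p$-divisible group $\bar\cA[p^\infty]\times(Y\otimes\Q_p/\Z_p)$, so that $D(f)$ is the class of $\mathbb D/f\mathbb D$. Lift characters of $I$ by Teichm\"uller representatives, and let $\mathbb D_x$ be the $\theta_{-x}$-eigenspace. The elements $f^ig$, for $g\in I$, have the same traces on $\mathbb D$ as on $V_r(A)^\ssim$. So the multiplicity $m_x(a)$ of $\theta_{-x}$ in $V_a^\ssim$ is the multiplicity of $a$ as an eigenvalue of $f$ on $\mathbb D_x$. It is therefore constant on orbits of $\Gal(\overline\Q_p/\Q_p^{\rm ur})$, and
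\[\sum_am_x(a)\ord_pa=\ord_p\det(f\mid\mathbb D_x)=n_x+n_{-x}.\]
This quantity is unchanged by $x\mapsto px$, because the semilinear Frobenius of $\mathbb D[1/p]$ commutes with $I$ and $f$.

By Lemma \ref{lem:tame}, we may apply Lemma \ref{lem:weights} with
\[m(a)=\sum_{0<x<1/2}m_x(a)b_q(x)+\tfrac12m_{1/2}(a)b_q(\tfrac12).\]
We find that $w^\ssim(A,f,p)$ is $-1$ raised to the power
\[\sum_{0<x<1/2}(n_x+n_{-x})b_q(x)+n_{1/2}b_q(\tfrac12).\]
By \eqref{eq:floor} we have $b_q(x)\equiv\sum_{i<\nu}b_p(p^ix)$ and $b_p(-x)\equiv b_p(x)$. Using the invariance under $x\mapsto px$, we see that the exponent is congruent to $\nu\sum_xn_xb_p(x)=\nu\,s(D(\phi))$ modulo $2$. Lemma \ref{lem:key} now gives \eqref{eq:goal}. This proves Proposition \ref{prop:easy}.

\subsection{Arbitrary reduction}
The idea of deducing a local identity from a global parity theorem is taken from \cite{DD2,CI}. Write $F=k((t))$, and let $F^h\subset F$ be the henselisation of $k(t)$ at $t$, with valuation ring $\cO^h$.

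\begin{lemma}\label{lem:approx}
There is an isogeny $\phi'$ of principally polarised abelian varieties over $F^h$ with $\delta(\phi'/F)=\delta(\phi/F)$.
\end{lemma}

\begin{proof}
Choose a Galois extension $L/F$, with group $\Gamma$, over which $A$ is split semistable. It comes from an extension $L^h/F^h$. There is a finitely generated $\cO^h$-subalgebra $R\subset\cO_F$ with the following two properties. First, $A$, $B$, their polarisations, the factorisation of $\phi$ and the generators used in Definition \ref{def:z} all descend to $R[1/t]$. Second, the semiabelian model of $A_L$, with its actions of $\Gamma$ and $f$, descends compatibly to a smooth separated group scheme over $R\otimes_{\cO^h}\cO_{L^h}$.

By Greenberg's theorem \cite{Gr}, the inclusion $R\subset\cO_F$ is a limit of homomorphisms $R\to\cO^h$. Let $\phi'$ be the specialisation at a sufficiently close one. The special fibre $\bar\cA$, with its actions of $\Gamma$ and $f$, is unchanged. The specialised model is thus semiabelian, and is the identity component of the N\'eron model. So $w(A,f,p)$ is unchanged, by Section \ref{sec:root}. The character $\chi_\phi$ is unchanged by Krasner's lemma.

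Finally, consider a smooth proper family over $F$ with a nowhere vanishing relative top form. The volume of the set of $F$-points of a fibre is locally constant on the base, by the implicit function theorem and compactness. So $z(\phi)$ is unchanged too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:approx}, we may assume that $\phi$ is defined over a global field $K$ with a place $v$ such that $K_v=F$. Let $S$ be the set of places $u\neq v$ of bad reduction. For $u\in S$, choose a finite Galois extension of $K_u$ over which $A$ is split semistable and, if $p\neq\ell$, over which $A[p]$ is rational. Let $F_u$ be the fixed field of a Sylow $2$-subgroup. Then $n=\prod_{u\in S}[F_u:K_u]$ is odd.

By weak approximation and Krasner's lemma, there is an \'etale $K$-algebra $K'$ of degree $n$ with $K'\otimes K_v\cong F^n$, such that $K'\otimes K_u$ is a product of copies of $F_u$ for each $u\in S$. Apply \eqref{eq:global} to each factor of $K'$. By Proposition \ref{prop:easy}, all places not above $v$ contribute $1$. Hence $\delta(\phi/F)^n=1$, and so $\delta(\phi/F)=1$.
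\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:frob}]
Let $\phi:A\to A^{(p)}$ be Frobenius, and give $A^{(p)}$ the base-changed polarisation. Then $\phi^t$ is Verschiebung, so $f=p$. Also $\chi_\phi=1$. Taking $\gamma=\xi$ to be a N\'eron generator gives $\xi'=\xi^{(p)}$ and $d(\phi)=d$. Now combine Theorem \ref{thm:local} with \eqref{eq:zd}.
\end{proof}

\section{Brauer relations}\label{sec:brauer}

\subsection{Odd primes}
Let $\Theta=\sum_iH_i-\sum_jH_j'$ be a Brauer relation for $G$. Let $\Phi:\bigoplus_i\Z[G/H_i]\to\bigoplus_j\Z[G/H'_j]$ be an injective $G$-map, with transpose $\Phi^\vee$. If $G$ acts on a curve $X$, then $\Phi$ defines correspondences between the quotient curves, and hence an isogeny
\[f_\Phi:A=\prod_j\Jac_{X/H_j'}\longrightarrow\prod_i\Jac_{X/H_i}.\]
The endomorphism $f=f_\Phi^tf_\Phi$ is induced by $\Phi\Phi^\vee$; compare \cite[Theorem 4.3]{DGKM}.

The eigenspaces $\sigma_a$ of $\Phi\Phi^\vee$ are real representations of $G$. Choose a representative $a_o$ of each orbit $o$ of $\Gal(\overline\Q_p/\Q_p^{\rm ur})$ on the eigenvalues, and put
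\[\tau_\Phi=\bigoplus_o\sigma_{a_o}^{\oplus n_o},\qquad n_o=\sum_{a\in o}\ord_pa.\]
For a self-dual representation $V$ over $\Q_p^{\rm ur}$, the multiplicity $\langle\tau_\Phi,V\rangle$ is the valuation of the determinant of $\Phi\Phi^\vee$ on $\bigoplus_jV^{H_j'}$. Modulo squares this determinant is the regulator constant of $V$ \cite[Corollary 3.21]{DGKM}. Thus $\tau_\Phi$ is an orthogonal element of Morgan's set $\mathcal T_{\Theta,p}$.

\begin{cor}\label{cor:brauer}
Let $X$ be any curve with an action of $G$ over a local field $F$ of positive characteristic, and let $p$ be odd. Then
\[w(X^{\tau_\Phi}/F)=(-1)^{\ord_pz(f_\Phi)}\,(-1,\chi_{f_\Phi})_F.\]
\end{cor}

\begin{proof}
We have $V_a\cong\Hom_G(\sigma_a,V_r(\Jac_X)\otimes\C)$. Hence $w(A,f,p)=w(X^{\tau_\Phi}/F)$, and Theorem \ref{thm:local} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}\label{ssec:two}
Now $F$ has any characteristic, $q$ is odd, and $G=C_2\times C_2$. Put
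\[R=\sum_b\Ind_{F(b)}^F(\eta_b-1).\]
By inductivity in degree $0$, the product over $b$ in the theorem is $w(R)$. Let $a(R)$ be the Artin conductor of $R$, and let $n$ be the number of $b$ with $\eta_b\neq1$.

Choose a regular model $\mathcal Y$ of $X/G$ on which the reduced special fibre and the closure of the branch locus together form a strict normal crossings divisor. Let $\Sigma$ be its set of crossing points, and write $\deg y=[k(y):k]$. Each component $C$ of the divisor has an inertia group $I_C\subseteq G$ of order at most $2$, and each $y\in\Sigma$ has a decomposition group $D_y$. We partition $\Sigma$ according to the inertia groups of the two components through a point:
\begin{itemize}
\item $\Sigma_0$: both are trivial, so that $D_y$ is cyclic;
\item $\Sigma_1$: exactly one is trivial;
\item $\Sigma_2$: both are nontrivial.
\end{itemize}

Let $\mathcal Y_H$ be the normalisation of $\mathcal Y$ in $X/H$. By Abhyankar's lemma, $\mathcal Y_H$ is singular exactly above those crossings where it is ramified along both components with the same inertia group. The singularities are \'etale locally of the form $z^2=uv$, and each is resolved by a single blow-up, which inserts a smooth conic. The reduced special fibre $Z$ of $\mathcal Y_{\{1\}}$ is a nodal curve. Its nodes are the points above the crossings of two vertical components. Let $\kappa$ be the number of irreducible components of $Z$ over $k$.

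\begin{lemma}\label{lem:rootside}
We have
\[w(\Jac_X)\,w(R)=(-1)^{\kappa-1+\#\{y\in\Sigma:D_y=G\}}\prod_{y\in\Sigma_1}\Big(\frac{-1}{k(y)}\Big).\]
\end{lemma}

\begin{proof}
Let $U\subseteq X$ be the locus where $G$ acts freely. The geometric cohomology $R\Gamma_c(U,\Z/4(1))$ is a perfect complex over $(\Z/4)[G]$. It is represented by a bounded complex of Galois modules which are finite free over that local ring.

Yasuda \cite[Theorem 5.1]{Ya} extends $\varepsilon_0$ to representations on finite free modules over artinian local rings with algebraically closed residue field of characteristic not $\ell$. The extension is unit-valued, multiplicative, and compatible with change of rings and with reduction from characteristic $0$. We thus obtain a unit $u\in(W(\overline\F_2)/4)[G]$.

Let $\chi_i$ be the character of $G$ with kernel $H_i$. If $g,h$ generate $G$, then expanding $u$ in the basis $1$, $1-g$, $1-h$, $(1-g)(1-h)$ shows that
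\begin{equation}\label{eq:mod4}
\mathbf 1(u)\,\chi_3(u)\equiv\chi_1(u)\,\chi_2(u)\pmod4.
\end{equation}
For each character $\chi$, the value $\chi(u)$ is the reduction of $\varepsilon_0$ of the virtual representation
\[R\Gamma_c(U,\Q_2(1))_\chi=\delta_{\chi,\mathbf 1}\big(\Q_2(1)+\Q_2\big)-V_2(\Jac_X)_\chi-P_\chi(1),\]
where $P$ is the permutation representation on $X\smallsetminus U$. (Any torsion in the integral cohomology of $\chi$ is a trivial module $\Z/2$, which contributes $1$.) We evaluate the three terms modulo $4$. Each turns out to be a sign, so the positions of the characters in \eqref{eq:mod4} will not matter.

The first term contributes $q^{-1}$.

For the second, $V_2(\Jac_X)^{I_F}=H^1(Z_{\bar k},\Q_2(1))$ by the local invariant cycle theorem; the inserted conics do not affect $H^1$. On each $\chi$-part, $\det(-\Fr)$ is plus or minus a power of $q$. The product over $\chi$ is $(-1)^{\beta}q^{\chi(\cO_Z)-1}$, where $\beta$ is the dimension of the Frobenius invariants in the first homology of the dual graph of $Z$. So the second term contributes $w(\Jac_X)(-1)^\beta q^{\chi(\cO_Z)-1}$.

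For the third, let $Q$ be any permutation representation of $G_F$. Its conductor $a(Q)$ is the valuation of a discriminant, so $(\det Q)(-1)\equiv q^{a(Q)}\pmod 4$. Hence $\varepsilon_0(Q)^2=(\det Q)(-1)\,q^{a(Q)}\equiv1$. Now $P_{\mathbf1}+P_{\chi_3}-P_{\chi_1}-P_{\chi_2}$ differs from $R$ by twice a virtual permutation representation. Twisting by $\Q_2(1)$ multiplies $\varepsilon_0$ by $q^{-\dim-\mathrm{Swan}}$, and $R$ has dimension and Swan conductor $0$. So the third term contributes $\varepsilon_0(R)=w(R)\,q^{a(R)/2}(-1)^n$. Altogether,
\begin{equation}\label{eq:cong}
w(\Jac_X)\,w(R)\,(-1)^{\beta+n}\,q^{\chi(\cO_Z)+a(R)/2}\equiv1\pmod4.
\end{equation}

Call $y\in\Sigma$ horizontal if it lies on the closure of a branch point $b$. For such $y$, we have $\eta_b\neq1$ exactly when $D_y=G$, and $\eta_b$ is ramified exactly when the inertia group at $y$ is $G$. Above any other $y\in\Sigma$ there are $4/\#D_y$ closed nodes of $Z$. Frobenius does not interchange their branches, since these lie over distinct components. So $\beta$ is the number of closed nodes minus $\kappa-1$, and
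\[\beta+n\equiv\kappa-1+\#\{y\in\Sigma:D_y=G\}\pmod2.\]

Finally, $\chi(\cO_Z)$ is half the topological Euler characteristic $\chi_c$ of the smooth locus of $Z$. A horizontal crossing $y$ contributes $\deg y$ to $\chi(\cO_Z)$ if $\eta_b$ is unramified. Otherwise it contributes $\frac12\deg y$ to each of $\chi(\cO_Z)$ and $a(R)/2$. Therefore
\[\chi(\cO_Z)+\frac{a(R)}2=\sum_{C\text{ vertical}}\frac2{\#I_C}\,\chi_c(C\smallsetminus\Sigma)+\sum_{y\text{ horizontal}}\deg y.\]
In particular $a(R)$ is even, so $w(R)^2=(\det R)(-1)=1$. We have $\chi_c(C\smallsetminus\Sigma)\equiv\deg(C\cap\Sigma)$ modulo $2$. So, modulo $2$, the right hand side counts $\deg y$ once for each component through $y$ with nontrivial inertia, and is congruent to $\sum_{y\in\Sigma_1}\deg y$. Since $q^{\deg y}\equiv\big(\frac{-1}{k(y)}\big)\pmod4$, the lemma follows from \eqref{eq:cong}.
\end{proof}

\begin{lemma}\label{lem:tamside}
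We have $\ord_2\Lambda\equiv\kappa-1+\#\{y\in\Sigma_2:D_y=G\}\pmod2$.
\end{lemma}

\begin{proof}
We use the theorem of Bosch and Liu \cite[Theorem 1.17]{BL}, in the manner of \cite{LLR}. Take a regular model of a curve of genus $g$. Suppose that the components $C_i$ of its special fibre have multiplicities $d_i$ and constant fields of degrees $r_i$ over $k$. Put $d=\gcd(d_i)$ and $d'=\gcd(r_id_i)$. Let $\mu=1$ if $d'\mid g-1$ and $\mu=2$ otherwise. As $d'$ is the index of the curve, $\tilde c=\mu c$.

The theorem states that $c=\frac{d'}{\mu d}[\ker\beta_0:\mathrm{im}\,\alpha_0]$, where $\alpha_0$ has matrix $(C_i\cdot C_j/r_i)$ and $\beta_0=(r_id_i)$. Deleting one index $i=0$ gives
\[[\ker\beta_0:\mathrm{im}\,\alpha_0]=\frac{dd'\,|\det(C_i\cdot C_j)_{i,j\neq0}|}{d_0^2\prod_ir_i}.\]
So, modulo rational squares, $\tilde c\equiv|\mathrm{disc}|/\prod_ir_i$. Here $\mathrm{disc}$ is the discriminant of the intersection form on vertical $\Q$-divisors modulo the fibre.

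Apply this to the blow-up of each $\mathcal Y_H$. The exceptional conic over a singular point of degree $r$ has self-intersection $-2r$, so it contributes a factor $2$. Let $N$ be the space of vertical $\Q$-divisors on $\mathcal Y_{\{1\}}$ modulo the fibre; it has dimension $\kappa-1$. The orthogonal complement of the conics is $N^H$, with its form scaled by $1/\#H$. Choose an orthogonal basis of $N$ consisting of eigenvectors for $G$. Each vector is fixed by an odd number of the $H_i$, so it contributes $2$ to $\Lambda$ modulo squares.

The remaining factors $r_i$ cancel. Indeed, let $C$ be a vertical component of $\mathcal Y$, with constant field of degree $r$. Let $D$ and $D^0$ be the stabilisers of a component and of a geometric component of $Z$ above $C$; then $[D:D^0]\le2$. Above $C$, the scheme $\mathcal Y_H$ has $[G:DH]$ components, each with constant field of degree $r\,[DH:D^0H]$. For $H=\{1\},H_1,H_2,H_3$, the sum of the $[G:DH]$ is even. So is the same sum restricted to those $H$ with $DH\neq D^0H$: it is $0$ if $D=D^0$, it is $2+1+1$ if $D\neq D^0=\{1\}$, and it is $1+1$ if $D^0\neq D=G$.

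It remains to count the singular closed points of the $\mathcal Y_H$ above $y\in\Sigma_2$. If the two inertia groups are distinct, then $D_y=G$, and there is one such point, on the quotient by the third subgroup. If both equal $H_i$, there are $4/\#D_y$ points on $\mathcal Y_{\{1\}}$, and one on each $\mathcal Y_{H_j}$ with $j\neq i$. In both cases the total is odd exactly when $D_y=G$.
\end{proof}

For $y\in\Sigma_1$, put $\eta_y=-1$ if $D_y=G$, and $\eta_y=1$ otherwise. By Lemmas \ref{lem:rootside} and \ref{lem:tamside}, Theorem \ref{thm:two} is equivalent to
\[\prod_{y\in\Sigma_1}\eta_y\Big(\frac{-1}{k(y)}\Big)=1.\]
Each $y\in\Sigma_1$ lies on a unique component $C$ with $I_C=1$, and this component is vertical. Over the generic point of such a $C$, the cover is obtained by adjoining square roots of two elements $u_1,u_2\in k(C)^\times$. Consider the product of quadratic Hilbert symbols
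\[(u_1,u_2)_y\,(u_1,-1)_y\,(u_2,-1)_y\]
at a closed point $y$ of $C$. If both $u_i$ have even valuation, that is, if $y\notin\Sigma_1$, it is trivial. If only $u_1$ has odd valuation, the three symbols are $\eta_y$, $\big(\frac{-1}{k(y)}\big)$ and $1$, and the case of $u_2$ is symmetric. If both have odd valuation, the last two symbols cancel, and $(u_1,u_2)_y=(u_1,-u_1u_2)_y=\eta_y\big(\frac{-1}{k(y)}\big)$. Hilbert reciprocity for the fields $k(C)$ now gives the required identity. This proves Theorem \ref{thm:two}.\qed

\end{document}
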